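# A positive mass theorem for small spheres with a positive cosmological constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We apply a conformal method to initial data with a positive cosmological constant. Suppose that a compact three-dimensional data set satisfies the dominant energy condition and is bounded by a small round sphere whose mean curvature vector is at least as long as in de Sitter space-time. We prove that the data set is a spacelike ball in de Sitter space-time. Neither time symmetry nor any condition on the slicing is assumed. The conformal factor solves a perturbed eigenfunction equation, and its effect on the mass is estimated through an integral representation of its boundary flux.

## 1. Introduction

In this paper we study compact initial data sets with cosmological constant $\Lambda>0$ and prove a positive mass theorem for them relative to de Sitter space-time. An initial data set $(M,g,k)$ is a smooth, connected, orientable Riemannian 3-manifold together with a symmetric two-tensor $k$. It satisfies the dominant energy condition if $\mu\ge|J|$, where
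$$
\mu=\tfrac12\big(R+(\operatorname{tr}k)^2-|k|^2\big)-\Lambda,\qquad J=\operatorname{div}\big(k-(\operatorname{tr}k)g\big). \tag{1.1}
$$

For $\Lambda\le 0$ the Riemannian positive mass theorems hold even across a corner, by [M] and [BQ]. For $\Lambda>0$ the counterexamples to Min-Oo's conjecture in [BMN] show that such a theorem can hold only for regions that are not too large. When $k=0$, spherical caps are rigid among nearby metrics [BM], [GW]. The question of global rigidity of small caps, recorded in [QY], was recently answered by Zhang and Zhao [ZZ]. Other mass-type invariants for $k=0$ are studied in [ABM].

Much less is known without time symmetry. The positivity results in [KT], [LXZ] and [ALP] are tied to particular slicings or asymptotics, and the quasi-local energy with de Sitter reference of [CWY] is not known to be nonnegative in general. To our knowledge it has remained open whether a small region of de Sitter space-time can be replaced, without violating the dominant energy condition, by a region of negative mass. We show that it cannot.

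For the boundary $\Sigma=\partial M$ we write $H$ for the outward mean curvature and $P=\operatorname{tr}_\Sigma k$. A sphere of symmetry of area radius $r$ in de Sitter space-time has $H^2-P^2=4/r^2-4\Lambda/3$. Our main result is the following.

**Theorem 1.1.** *There is an absolute constant $\epsilon_0>0$ with the following property. Suppose that $(M^3,g,k)$ is a compact initial data set satisfying the dominant energy condition with $\Lambda>0$. Suppose that $\Sigma=\partial M$ is isometric to the round sphere of radius $r$, that $\Lambda r^2\le\epsilon_0$, and that*
$$
H\ge\Big(P^2+\frac4{r^2}-\frac{4\Lambda}3\Big)^{1/2}\quad\text{on }\Sigma. \tag{1.2}
$$
*Then equality holds in (1.2), and $(M,g,k)$ is the data induced on a spacelike ball in de Sitter space-time bounded by a sphere of symmetry.*

This gives a positive mass theorem for data with a corner. The subscripts $-$ and $+$ refer to the inside and the outside, and both mean curvatures are taken in the direction of the outside.

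**Corollary 1.2.** *Suppose that an initial data set has a corner along a surface $\Sigma$, and that the inside is compact and satisfies the dominant energy condition. Suppose that the outside is a slice of the Schwarzschild–de Sitter space-time of mass $m$, in which $\Sigma$ is a sphere of symmetry with $H_+>0$ and $\Lambda r^2\le\epsilon_0$. If*
$$
H_--H_+\ge|P_--P_+|\quad\text{on }\Sigma,
$$
*then $m\ge0$. If $m=0$, the inside is a spacelike ball in de Sitter space-time.*

For $k=0$, Theorem 1.1 is a rigidity statement for small caps of the kind proved in [ZZ]. What is new is that $k$ is arbitrary. Equality is then attained by every spacelike ball spanning the sphere, however close to null, so all estimates must be uniform in the slope of the slice. Some bound on $\Lambda r^2$ is necessary by [BMN]. We do not compute $\epsilon_0$, and we do not treat non-round boundaries or the integrated form of (1.2).

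Our argument loosely resembles the scheme of [BQ]. There the scalar curvature condition is restored by a conformal factor that solves a perturbation of the linearized Yamabe equation, and an integral representation controls the resulting change of mass. In our setting the linearized Yamabe equation is $\Delta a+\Lambda a=0$. We rescale so that $r=1$, write $\Lambda=3h^2$, and consider
$$
\bar g^{ij}\Big(D_iD_ja+h^2a\,g_{ij}-\sqrt{h^2a^2+|da|^2}\;k_{ij}\Big)=0,\qquad a=e^{ht},\quad \bar g=g+dt^2, \tag{1.3}
$$
where $D$ is the connection of $g$. This is an equation of Jang type (cf. [SY2], [BK]). The flat-slicing time $t$ of de Sitter space-time solves it on every spacelike slice, and then $\hat g=a^{-2}\bar g$ is flat. For general data we have the following observation, proved in Section 3.

**Lemma 1.3.** *Suppose that the dominant energy condition and (1.2) hold, and that $t$ solves (1.3) with $t=0$ on $\Sigma$. Then there are a one-form $q$ and a function $p$ on $\Sigma$ such that*
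$$
\tfrac12\hat R\ge|q|^2+\operatorname{div}q,\qquad \hat H+q(\nu)\ge\sqrt{4+4hp+p^2},
$$
*where all quantities refer to $\hat g$ and $\nu$ is the outward unit normal.*

The function $p$ measures the deviation of the normal derivative of $t$ from its de Sitter value. It changes the mass by the linear term $hp$, which has no sign, and this is the main difficulty. We use the momentum constraint to represent a weighted integral of $p$ as a sum of terms that are quadratic in the deviation from de Sitter data or are bounded by the matter density. The same terms appear with a good sign in the mass formula for $\hat g$, so they can be absorbed when $h$ is small.

The paper is arranged as follows. In Section 2 we collect the results we quote and solve a truncated form of (1.3). In Section 3 we express the constraints in terms of $\hat g$. In Section 4 a second conformal deformation removes the ends and simplifies the topology. Section 5 contains the mass estimate and the integral representation. We prove the main theorem in Section 6.

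## 2. Analytic preliminaries

We will use three known results.

**Theorem A** ([E, Appendix A]). *Let $M$ be a compact Riemannian 3-manifold with boundary. Any sequence of graphs in $M\times\mathbb R$ with uniformly bounded mean curvature has a subsequence that converges on compact subsets of $\operatorname{int}M\times\mathbb R$, in $C^{1,\alpha}$ and with multiplicity one, to a properly embedded two-sided hypersurface. The same holds for any sequence of vertical translates of such a limit.*

**Theorem B** ([BKKS, Proposition 4.2], based on [S]). *Let $M'$ be a compact oriented Riemannian 3-manifold with boundary $\Sigma\sqcup\Sigma'$. Let $x$ be harmonic, with $\partial_\nu x=0$ on $\Sigma'$ and $\nabla x\ne0$ on $\Sigma$. Write $S_c=\{x=c\}$, and let $\kappa_c$ be the geodesic curvature of $\partial S_c$ in $S_c$. Then*
$$
\frac12\int_{M'}\Big(\frac{|\nabla^2x|^2}{|\nabla x|}+R|\nabla x|\Big)+\int_{\Sigma'}H|\nabla x|
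\le\int\Big(2\pi\chi(S_c)-\int_{S_c\cap\Sigma}\kappa_c\Big)dc+\int_\Sigma\partial_\nu|\nabla x|.
$$

**Theorem C** ([ST]; cf. [M]). *A compact orientable 3-manifold with $R\ge0$, whose boundary is the unit round sphere and has $H\ge2$, is the Euclidean unit ball.*

From now on $r=1$, $\Lambda=3h^2$ and $0<h\le1/20$. Then (1.2) gives $H>|P|$. Fix a smooth function $\varkappa$ on $\mathbb R$ with $0\le\varkappa\le h$, equal to $h$ on $[-12,12]$ and to $0$ outside $[-13,13]$. Put
$$
a(t)=\exp\int_0^t\varkappa,
$$
so that $\frac12\le a\le2$. For a function $t$ on $M$ let $W=(1+|dt|_g^2)^{1/2}$ and $\bar g=g+dt^2$. We consider the problem
$$
\operatorname{tr}_{\bar g}(Wk-D^2t)=3\varkappa(t),\qquad t=0\ \text{ on }\Sigma. \tag{2.1}
$$
Where $\varkappa=h$ this is (1.3), and where $\varkappa=0$ it is Jang's equation. We solve it by the regularization of [SY2].

**Proposition 2.1.** *There are a connected open set $M_0\subset M$ containing $\Sigma$ and a smooth proper solution $t:M_0\to\mathbb R$ of (2.1). If $|L_j|\to\infty$, then a subsequence of $(M_0,\bar g,t-L_j)$ converges smoothly, on each slab $\{|t-L_j|\le\ell\}$, to a product $(S\times\mathbb R,\ g_S+dt^2,\ t)$. Here $S$ is a closed orientable surface, possibly disconnected or empty.*

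*Proof.* The graph of $t$ in the product $M\times\mathbb R$ has induced metric $\bar g$ and mean curvature $\mathcal H(t)=W^{-1}\operatorname{tr}_{\bar g}D^2t$. Let $e$ be its upward unit normal and $v=\langle e,\partial_t\rangle=1/W$. For $\varepsilon,\theta\in(0,1]$ consider
$$
\mathcal H(t)=\theta\big(\operatorname{tr}_{\bar g}k-3\varkappa(t)v+\varepsilon t\big),\qquad t|_\Sigma=0. \tag{2.2}
$$
In this proof, constants may depend on the data but not on $\varepsilon$ or $\theta$. Evaluating (2.2) at the extrema of $t$ gives $\varepsilon|t|\le C$. Hence $|\mathcal H|\le C$.

Let $d$ be the distance to $\Sigma$. Choose $d_0$ so that the parallel surfaces with $d\le d_0$ are smooth and satisfy $H_d>|P_d|$. Put $t_+=-B\log(1-d/d_0)$. As $B\to\infty$, this function satisfies, uniformly on $\{d<d_0\}$,
$$
\mathcal H(t_+)=-H_d+o(1),\qquad \operatorname{tr}_{\bar g}k=P_d+o(1),\qquad v=o(1).
$$
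At a positive maximum of $t-t_+$ we would have $-|P_d|-o(1)\le\mathcal H(t)\le-H_d+o(1)$, which is impossible for large $B$. The same argument applies to $-t_+$. Thus $|t|\le t_+$ on the collar, and $|dt|\le C$ on $\Sigma$.

On the graph we have
$$
\bar\Delta v=-\big(|II|^2+\operatorname{Ric}(e,e)\big)v-\langle\bar\nabla\mathcal H,\bar\nabla t\rangle,\qquad \bar\nabla t=\partial_t-ve,\qquad \nabla_{\bar\nabla t}\,e=\bar\nabla v.
$$
Extend $k$ trivially to $M\times\mathbb R$. Then $k$ is parallel along $\partial_t$, and $\operatorname{tr}_{\bar g}k=\operatorname{tr}_gk-k(e,e)$. When we differentiate (2.2), the term $\varepsilon t$ has a favorable sign, and we obtain
$$
\bar\Delta v\le C(v+|\bar\nabla v|),\qquad\text{so}\qquad \bar\Delta\log v\le C-\tfrac12|\bar\nabla\log v|^2. \tag{2.3}
$$
At an interior minimum of $\log v-\tau t$, using $\bar\Delta t=\mathcal Hv$, this gives $\tau^2(1-v^2)\le C(1+\tau)$. For a fixed large $\tau$ we get $v^2\ge\frac12$ at such a point. So, on any compact domain, $|dt|$ is bounded in terms of $\sup|t|$ and the values of $|dt|$ on the boundary of the domain. The Leray–Schauder theorem [GT, Chapters 11 and 13] now gives a smooth solution $t_\varepsilon$ of (2.2) with $\theta=1$.

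Let $\varepsilon\to0$. The right side of (2.2) is a smooth function of position and unit normal. By Theorem A and Schauder estimates, a subsequence of the graphs therefore converges smoothly on compact subsets of $\operatorname{int}M\times\mathbb R$. By (2.3) and the strong maximum principle, each component of the limit either has $v>0$ or is a union of vertical lines.

Over the open collar the barriers exclude vertical lines, so $t_\varepsilon$ converges smoothly there. The gradient bound on $\{d\le d_0/2\}$ then gives smooth convergence up to $\Sigma$. The component of the limit containing this piece is a closed subset of $M\times\mathbb R$. It is transverse to the vertical lines, and as a limit of graphs it meets each of them at most once. It is therefore the graph of a proper solution $t$ over a connected open set $M_0$.

Finally, the translates of this graph by $-L_j$ subconverge smoothly, again by Theorem A. If $v>0$ at some point of the limit, then $t-L_j$ stays bounded at some fixed point of $M_0$, which is absurd. So the limit is a cylinder over a closed two-sided surface. ∎

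## 3. Conformal deformations

Let $t$ be the solution from Proposition 2.1. On $M_0$ define
$$
\hat g=a^{-2}\bar g,\qquad \eta=\int_0^t\frac{dt'}{a(t')},\qquad \sigma=d\eta .
$$
From now on, norms, traces, derivatives and integrals refer to $\hat g$ unless marked otherwise, and we identify vectors with one-forms by $\hat g$. We have $g=a^2(\hat g-\sigma\otimes\sigma)$ and $1-|\sigma|^2=W^{-2}$. Note that $\varkappa(t)=h$ on $\{|\eta|\le6\}$. Put
$$
A=a^{-1}(Wk-D^2t-\varkappa\bar g),\qquad q=A(\sigma,\cdot),\qquad Q=\frac{|A|^2}{2W^2}+|q|^2,
$$
$$
\Pi=W^{-2}A+\sigma\otimes q+q\otimes\sigma-q(\sigma)\,\hat g .
$$
Equation (2.1) says that $\operatorname{tr}A=0$. It follows that
$$
\operatorname{tr}\Pi=-q(\sigma),\qquad \Pi(\sigma,\cdot)=q,\qquad |\Pi|^2\le CQ, \tag{3.1}
$$
with $C$ an absolute constant. In particular $C$ does not depend on the slope $W$. Let $\hat G=\widehat{\operatorname{Ric}}-\frac12\hat R\hat g$.

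**Lemma 3.1.** *There are a function $\hat\mu$ and a one-form $\hat J$ on $M_0$ with $\hat\mu\ge|\hat J|$ such that*
$$
\tfrac12\hat R=E+\operatorname{div}q,\qquad\text{where}\quad E=\hat\mu+Q+3a^2(h^2-\varkappa^2), \tag{3.2}
$$
*and, wherever $|t|\le12$,*
$$
\operatorname{div}(a^2\Pi)=a^2\big(\hat J-Q\sigma-\hat G(\sigma,\cdot)\big). \tag{3.3}
$$

For $h=0$, (3.2) is the identity of Schoen and Yau [SY2]. Formula (3.3) is the corresponding form of the momentum constraint.

*Proof.* Embed $M_0$ as the graph of $t$ in $\mathbb R\times M_0$ with the Lorentz metric
$$
\mathbf g=-dt^2+a(t)^2\hat g=a^2(\hat g-d\eta^2).
$$
The induced metric is $g$, and the future unit normal is $n=(W/a)(\partial_\eta+\sigma)$. Since $\operatorname{Hess}_{\mathbf g}t=-\varkappa(\mathbf g+dt^2)$, the second fundamental form is $k_0=(D^2t+\varkappa\bar g)/W$. Hence
$$
B:=k-k_0=aA/W .
$$

Take a function $s$ and a vector field $X$ on $M_0$. Along the graph write $\xi=s\partial_\eta+X=Nn+Y$ with $Y$ tangent. Then
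$$
N=aW\big(s-\sigma(X)\big),\qquad Y=X-W^2\big(s-\sigma(X)\big)\sigma,\qquad dV_g=\frac{a^3}{W}\,d\hat V .
$$
Define $\hat\mu$ and $\hat J$ by
$$
\big(N\mu+J(Y)\big)\,dV_g=a^2\big(s\hat\mu+\hat J(X)\big)\,d\hat V .
$$
Both $s\ge|X|$ and $N\ge|Y|_g$ say that $\xi$ is future causal. So the dominant energy condition gives $\hat\mu\ge|\hat J|$.

Let $\mathbf G$ be the Einstein tensor of $\mathbf g$, and set $\pi(B,S)=\operatorname{tr}_gB\operatorname{tr}_gS-\langle B,S\rangle_g$. Expanding (1.1) at $k_0$ and using the Gauss–Codazzi equations, we get
$$
N\mu+J(Y)=(\mathbf G+\Lambda\mathbf g)(n,\xi)+\tfrac N2\pi(B,B)+\pi(B,S)+\operatorname{div}_g\big((B-(\operatorname{tr}_gB)g)(Y)\big). \tag{3.4}
$$
Here $S=\operatorname{sym}DY+Nk_0$ is the pull-back of $\frac12\mathcal L_\xi\mathbf g$, that is,
$$
S=a^2\big[sa\varkappa(\hat g-\sigma\otimes\sigma)+\operatorname{sym}\nabla X-\operatorname{sym}(\sigma\otimes ds)\big].
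$$

We multiply (3.4) by $dV_g/d\hat V$ and compute the four terms on the right. For the first we use the Einstein tensor of a warped product. If $X$ is supported in $\{|t|\le12\}$, the result is
$$
a^2\Big[s\big(\tfrac12\hat R-3a^2(h^2-\varkappa^2)\big)+\hat G(\sigma,X)\Big].
$$
For the other three we use $g^{-1}=a^{-2}(\hat g^{-1}+W^2\sigma\otimes\sigma)$ and $\operatorname{tr}A=0$. The second term is $-a^2(s-\sigma(X))Q$. By (3.1) and $d(a^2)=2a^3\varkappa\sigma$, the third is
$$
-\langle\Pi,S\rangle=q\big(d(a^2s)\big)-a^2\langle\Pi,\nabla X\rangle .
$$
The fourth is
$$
\operatorname{div}\Big(a^2\big[W^{-2}A(Y)+q(Y)\sigma-q(\sigma)Y\big]\Big)=\operatorname{div}\big(a^2\Pi(X)-a^2s\,q\big).
$$
In the sum, the derivatives of $s$ and $X$ cancel. The coefficient of $s$ gives (3.2), and the coefficient of $X$ gives (3.3). ∎

On $\Sigma$ we have $a=1$, and $\hat g$ induces the unit round metric. Let $\nu$ be the outward $\hat g$-unit normal, and put $p=\operatorname{tr}_\Sigma A$.

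**Lemma 3.2.** *On $\Sigma$ we have $\Pi(\nu,\nu)=-p$ and*
$$
\hat H+q(\nu)\ \ge\ \sqrt{4+4hp+p^2}\ \ge\ 2+hp+\frac{p^2}{8(1+|p|)}. \tag{3.5}
$$

*Proof.* The computation is that of [LY] with the extra term $h$. Let $\sinh\alpha$ be the derivative of $t$ along the outward $g$-unit normal. Then $W=\cosh\alpha$ and $\sigma=(\tanh\alpha)\nu$, and
$$
p+2h=P\cosh\alpha-H\sinh\alpha,\qquad \hat H=\frac H{\cosh\alpha}-2h\tanh\alpha .
$$
Since $A(\nu,\nu)=-p$, we get $q(\nu)=-p\tanh\alpha$ and $\Pi(\nu,\nu)=-p$. Therefore
$$
\hat H+q(\nu)=H\cosh\alpha-P\sinh\alpha>0,
$$
$$
\big(\hat H+q(\nu)\big)^2-(p+2h)^2=H^2-P^2\ge4-4h^2 .
$$
This is the first inequality. The second follows from
$$
\sqrt{4+4hp+p^2}-2-hp=\frac{(1-h^2)p^2}{\sqrt{4+4hp+p^2}+2+hp}\ge\frac{(1-h^2)p^2}{4+2|p|}. \qquad ∎
$$

The same computations with $\varkappa\equiv h$ prove Lemma 1.3.

## 4. The ends and the topology

The manifold $M_0$ may have cylindrical ends and nonseparating surfaces. We remove both with a second conformal deformation. Fix a smooth function $\zeta$ of $\eta$ with $0\le\zeta\le1$, equal to $1$ for $|\eta|\le6$ and to $0$ for $|\eta|\ge7$.

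**Proposition 4.1.** *Suppose that $E$ does not vanish identically. Then there is a compact connected manifold $M'$, obtained from a compact domain of $M_0$ by cutting along finitely many spheres, with $\partial M'=\Sigma\sqcup\Sigma'$ and $H^1(M';\mathbb Z)=0$. Moreover there are $\varphi\in C^\infty(M')$ and a constant $\lambda>0$ such that*
$$
\tfrac12\hat R=\Delta\varphi+\tfrac34|\nabla\varphi|^2+\tfrac18\zeta E+\lambda, \tag{4.1}
$$
$$
\partial_\nu\varphi=q(\nu)\ \text{ on }\Sigma,\qquad \hat H+\partial_\nu\varphi=0\ \text{ on }\Sigma'. \tag{4.2}
$$

*Proof.* Where $|t|\ge13$, the function $a$ is locally constant and $E-|q|^2\ge c_1:=3h^2/4$. By (3.2), every $u$ with compact support in that region satisfies
$$
\int|\nabla u|^2+\tfrac12\hat Ru^2\ge c_1\int u^2 .
$$
This inequality passes to the limit cylinders of Proposition 2.1. Using test functions that vary slowly along the axis, we find that $-\Delta_S+K_S\ge c_1$ on each cross-section, where $K_S$ is the Gauss curvature.

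It follows by compactness that, for all large $|L|$, the level set $\{t=L\}$ is a union of spheres on which $-\Delta_{\{t=L\}}+\frac12\hat R\ge c_1/2$. Moreover $|\nabla\eta|\to1$ and the mean curvature of the level sets tends to zero as $|t|\to\infty$, while $\hat R$ stays bounded.

For large $L$ let $M_L=\{|t|\le3L\}$ and $\Sigma_L=\{|t|=3L\}$. The manifold $M_L$ is compact and connected. Consider the quadratic form
$$
\mathcal B(u)=\int_{M_L}\tfrac43|\nabla u|^2+\big(\tfrac12\hat R-\tfrac18\zeta E\big)u^2-\int_\Sigma q(\nu)u^2+\int_{\Sigma_L}\hat Hu^2 .
$$
If $u$ vanishes near $\Sigma_L$, then (3.2) and $|q|^2\le E$ give
$$
\mathcal B(u)\ge\int\tfrac43|\nabla u|^2-2u\,q(\nabla u)+\tfrac78Eu^2\ge\tfrac18\int Eu^2 . \tag{4.3}
$$
If $u$ is supported in $\{|t|\ge L\}$, we use the coarea formula and the bound on the level sets. The term on $\Sigma_L$ is absorbed by the trace inequality on the last unit slab, whose constant is uniform in $L$. For large $L$ we obtain $\mathcal B(u)\ge\frac{c_1}8\int u^2$.

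Let $\beta$ be a function of $|t|$ that rises from $0$ to $\pi/2$ on $[L,2L]$, with $|\nabla\beta|\le C/L$. For every $u$ and large $L$,
$$
\mathcal B(u)=\mathcal B(u\cos\beta)+\mathcal B(u\sin\beta)-\tfrac43\int|\nabla\beta|^2u^2\ \ge\ \frac{c_1}{16}\int_{\{|t|\ge L\}}u^2 .
$$
Let $u>0$ be the first eigenfunction of $\mathcal B$, with eigenvalue $\lambda$. If $t$ is unbounded, the last inequality shows that $\lambda>0$. If $t$ is bounded, then $\Sigma_L$ is empty, and $\lambda>0$ by (4.3) and the hypothesis on $E$. The function $\varphi=\frac43\log u$ satisfies (4.1) and (4.2) on $M_L$.

By (4.1), the metric $\tilde g=e^\varphi\hat g$ has positive scalar curvature:
$$
\tilde R=e^{-\varphi}\big(\hat R-2\Delta\varphi-\tfrac12|\nabla\varphi|^2\big)>0 .
$$
The boundary mean curvature of $\tilde g$ is $e^{-\varphi/2}(\hat H+\partial_\nu\varphi)$. It is positive on $\Sigma$ and zero on $\Sigma_L$.

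Suppose that $H^1(M_L;\mathbb Z)\ne0$. Since the boundary consists of spheres, some class in $H_2(M_L;\mathbb Z)$ has nonzero intersection number with a loop. Minimize $\tilde g$-area in this class. The minimizer is a sum of embedded two-sided stable minimal surfaces, each of which is either a boundary component or lies in the interior. One of them is nonseparating, and it is a sphere because $\tilde R>0$ [SY1].

Cutting along this sphere lowers the first Betti number by one. It creates two minimal boundary spheres, on which the second condition in (4.2) holds. After finitely many such steps we arrive at $M'$. ∎

## 5. The integral representation

Throughout this section we assume that $E\not\equiv0$ and work on $(M',\hat g)$. The letters $c$ and $C$ denote positive absolute constants. In particular they do not depend on $h$ or on the data.

Let $z:\Sigma\to S^2\subset\mathbb R^3$ be an isometry, and let $x=(x^1,x^2,x^3)$ solve
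$$
\Delta x=0,\qquad x=z\ \text{ on }\Sigma,\qquad \partial_\nu x=0\ \text{ on }\Sigma'.
$$
The maximum principle gives $|x|\le1$. The use of three such functions as approximate Euclidean coordinates appears in [KKL]. Put $w=\sum_i|\nabla x^i|$. On $\Sigma$ put $y=\partial_\nu x$ and $d=\min(1,|y-z|)$, and note that $w\ge2$ there. Define
$$
\mathcal D=\int_{M'}\Big(\frac{|\nabla^2x|^2}w+\zeta Ew\Big)+\int_\Sigma w\Big(\frac{p^2}{1+|p|}+d^2\Big).
$$

**Proposition 5.1.** *We have*
$$
c\,\mathcal D+\lambda\int_{M'}w\ \le\ -h\int_\Sigma wp . \tag{5.1}
$$

*Proof.* Fix $i$ and drop it from the notation. By the Hopf lemma $y\ne0$ at the two poles $z=\pm1$, so $\nabla x\ne0$ on $\Sigma$.

A generic level set of $x$ meets $\Sigma$ in one circle. Any further component would separate $M'$, because $H^1(M';\mathbb Z)=0$. The maximum principle would then make $x$ constant on the side away from $\Sigma$, which is impossible. So generic level sets are connected and have $\chi\le1$. The total contribution of $\chi$ in Theorem B is thus at most $4\pi$.

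Next we compute the terms on $\Sigma$ (cf. [HMT], [AKY]). Write $\nabla_\Sigma z=se$, where $|e|=1$ and $s=\sqrt{1-z^2}$. Let $e'$ be a unit tangent to the level curves of $z$. Since $x$ is harmonic,
$$
|\nabla x|\,\partial_\nu|\nabla x|=-y\Delta_\Sigma z-\hat Hy^2+s\,e(y)-s^2II(e,e).
$$
The geodesic curvature of the level curves in the level surfaces satisfies
$$
|\nabla x|\,s\kappa_c=s^2II(e',e')-y\nabla_\Sigma^2z(e',e').
$$
Since $\nabla^2_\Sigma z(e,e)=e(s)$, subtraction gives
$$
\partial_\nu|\nabla x|-s\kappa_c=-\hat H|\nabla x|+\big\langle\nabla_\Sigma z,\nabla_\Sigma\operatorname{arsinh}(y/s)\big\rangle .
$$
We integrate the last term by parts, using $\Delta_\Sigma z=-2z$. The logarithmic singularities at the poles contribute nothing.

Now insert (4.1) into Theorem B and integrate $|\nabla x|\Delta\varphi$ by parts. We use (4.2) on the boundary, and in the interior we use
$$
|\nabla\varphi||\nabla^2x|\le\tfrac34|\nabla\varphi|^2|\nabla x|+\tfrac13|\nabla^2x|^2/|\nabla x| .
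$$
The result is
$$
\int_{M'}\frac{|\nabla^2x|^2}{6|\nabla x|}+\big(\tfrac18\zeta E+\lambda\big)|\nabla x|
\ \le\ 4\pi+\int_\Sigma\Phi(y)-\int_\Sigma\big(\hat H+q(\nu)-2\big)|\nabla x|, \tag{5.2}
$$
where $\Phi(y)=-2\sqrt{s^2+y^2}+2z\operatorname{arsinh}(y/s)$.

A direct integration gives $\int_\Sigma\Phi(z)=-4\pi$. Also $\Phi'(y)=2(z-y)/\sqrt{s^2+y^2}$ and $\sqrt{s^2+y^2}\le1+|y-z|$. Hence
$$
\Phi(y)\le\Phi(z)-\frac{|y-z|^2}{1+|y-z|}.
$$
Finally we apply (3.5) and sum (5.2) over $i$. Since $w\le3+\sum_i|y^i-z^i|$ on $\Sigma$, we have
$$
\sum_i\frac{|y^i-z^i|^2}{1+|y^i-z^i|}\ge c\,wd^2 ,
$$
and (5.1) follows. ∎

To estimate the right side of (5.1) we localize to the region where $x$ is nearly an isometry. Let
$$
\Gamma=\big(\langle\nabla x^i,\nabla x^j\rangle\big)_{ij},\qquad \delta=|\Gamma-I|,\qquad U=\{\delta<\tfrac14\}.
$$
The set $U$ does not meet $\Sigma'$, because $\Gamma$ is singular there. On $U$ we have $\frac34\le|\nabla x^i|^2\le\frac54$ and $2\le w\le4$. Therefore
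$$
\int_U|\nabla^2x|^2+\int_{U\cap\{|\eta|\le6\}}E\le C\mathcal D. \tag{5.3}
$$
Fix two smooth cut-off functions with values in $[0,1]$. The first, $\chi_0$, is a function of $\delta$, equal to $1$ for $\delta\le\frac1{10}$ and to $0$ for $\delta\ge\frac15$. The second, $\chi_1$, is a function of $\eta$, equal to $1$ for $|\eta|\le5$ and to $0$ for $|\eta|\ge6$. Put
$$
b=\chi_0^2\chi_1,\qquad f=\tfrac12|x|^2 .
$$

**Lemma 5.2.** *We have $\displaystyle\int_{M'}\chi_0^2\delta^2+\int_{M'}|\nabla b|^2\le C\mathcal D$.*

*Proof.* On $U$ we have $\Delta f=\operatorname{tr}\Gamma\ge2$ and $|\nabla f|\le C$, and also $|\nabla\chi_0|+|\nabla(\chi_0\delta)|\le C|\nabla^2x|$. On $\Sigma$ we have $\Gamma-I=yy^T-zz^T$, so $\chi_0\delta\le Cd$ there. The divergence theorem for $\chi_0^2\delta^2\nabla f$ gives
$$
2\int\chi_0^2\delta^2\le C\int_\Sigma d^2+C\int\chi_0\delta\,|\nabla^2x| .
$$
The first estimate follows from (5.3) and the Cauchy–Schwarz inequality.

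For the second let $\psi=|\eta|+2x^1$. Since $|\nabla\eta|<1$, we have $\langle\nabla\psi,\nabla x^1\rangle\ge0$ almost everywhere on $U$. Let $\gamma$ be a smooth nondecreasing function of $\psi$, equal to $0$ for $\psi\le2$ and to $1$ for $\psi\ge3$. The Lipschitz vector field $\chi_0^2\gamma\,(2+x^1)\nabla x^1$ vanishes on $\partial M'$. Its divergence is at least
$$
\tfrac34\chi_0^2\gamma-C\chi_0\gamma|\nabla\chi_0| .
$$
Hence $\int\chi_0^2\gamma\le C\int|\nabla\chi_0|^2\le C\mathcal D$. Since $\gamma=1$ wherever $|\eta|\ge5$, we have $|\nabla b|^2\le C(|\nabla\chi_0|^2+\chi_0^2\gamma)$. This completes the proof. ∎

The next proposition is the main estimate. Identity (5.5) in its proof is a nonlinear, localized form of the conservation law [AD] for the static Killing field $\partial_t-h\,x^i\partial_i$ of de Sitter space-time.

**Proposition 5.3.** *We have*
$$
\Big|\int_\Sigma wp\Big|\le C\mathcal D. \tag{5.4}
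$$

*Proof.* Put $X=\nabla f$ and $F=(a-1)/h$. On the support of $b$ we have $\varkappa=h$, so $dF=a^2\sigma$ there. The quantities $|F|$, $|dF|$ and $|X|$ are bounded there by absolute constants. On $\Sigma$ we have $F=0$ and $X=(z\cdot y)\nu$.

Evaluate (3.3) on $X$ and add $F$ times (3.2). This gives
$$
\operatorname{div}(a^2\Pi)(X)+F\operatorname{div}q=\tfrac12F\hat R-\hat G(dF,X)+a^2(\hat J-Q\sigma)(X)-FE .
$$
Multiply by $b$ and integrate by parts. By (3.1) we have $a^2\operatorname{tr}\Pi+q(dF)=0$, so these two linear terms cancel. Using $\Pi(\nu,\nu)=-p$, we obtain the representation
$$
-\int_\Sigma b\,(z\cdot y)\,p=I_1+I_2+I_3, \tag{5.5}
$$
where
$$
I_1=\int b\big[a^2(\hat J-Q\sigma)(X)-FE\big],
$$
$$
I_2=\int a^2\Pi(\nabla b,X)+Fq(\nabla b)+a^2b\,\langle\Pi,\nabla^2f-\hat g\rangle,
$$
$$
I_3=\int b\big[\tfrac12F\hat R-\hat G(dF,X)\big].
$$

We estimate these term by term. Since $|\hat J|+Q\le E$, (5.3) gives $|I_1|\le C\mathcal D$.

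For $I_2$ we use $|\Pi|^2+|q|^2\le CE$. We also have
$$
\nabla^2f=\sum_i\big(dx^i\otimes dx^i+x^i\nabla^2x^i\big),
$$
so $|\nabla^2f-\hat g|\le\delta+|\nabla^2x|$. Then (5.3) and Lemma 5.2 give $|I_2|\le C\mathcal D$.

For $I_3$ we must avoid second derivatives of $t$, which are not controlled. On $U$ take the orthonormal coframe $\theta^i=\sum_j(\Gamma^{-1/2})_{ij}\,dx^j$, and orient $U$ by it. Its connection forms $\omega^{jl}$ are bounded by $C|\nabla^2x|$. Let $\Omega^{jl}$ be the curvature forms, with the sign for which $\Omega^{jl}=\theta^j\wedge\theta^l$ on the unit sphere. Put $\omega_i=\frac12\epsilon_{ijl}\omega^{jl}$ and $\Omega_i=\frac12\epsilon_{ijl}\Omega^{jl}$, with summation over repeated indices. Then
$$
\Omega_i=d\omega_i+O(|\nabla^2x|^2),\qquad \Omega_i\wedge\theta^j=-\hat G_{ij}\,d\hat V .
$$
Since $\operatorname{tr}\hat G=-\frac12\hat R$, it follows that
$$
I_3=\int\Omega_i\wedge\beta^i,\qquad \beta^i=b\,(F\theta^i+X^i\,dF),
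$$
where $X^i=\theta^i(X)=(\Gamma^{1/2}x)^i$. The forms $\beta^i$ have compact support in $U$, and their pull-backs to $\Sigma$ vanish. Moreover
$$
d\beta^i=db\wedge(F\theta^i+X^idF)+b\big(F\,d\theta^i+(dX^i-\theta^i)\wedge dF\big),
$$
and $|dX^i-\theta^i|\le C(\delta+|\nabla^2x|)$. By Stokes' theorem $\int d\omega_i\wedge\beta^i=\int\omega_i\wedge d\beta^i$. Hence
$$
|I_3|\le C\int_U|\nabla^2x|\big(|\nabla b|+\chi_0\delta+|\nabla^2x|\big)\le C\mathcal D .
$$

It remains to replace the weight in (5.5) by $w/3$. We claim that $|w/3-b\,(z\cdot y)|\le Cwd$ on $\Sigma$. If $d$ is below a small absolute constant, then $b=1$, and both $w/3$ and $z\cdot y$ equal $1+O(d)$. Otherwise both terms are bounded by $Cw$. This proves the claim. Since $d\le1$, we also have
$$
|p|\,d\le C\Big(\frac{p^2}{1+|p|}+d^2\Big).
$$
So the change of weight costs at most $C\mathcal D$, and (5.4) follows. ∎

## 6. Proof of the main theorem

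*Proof of Theorem 1.1.* Let $c$ and $C$ be the absolute constants in (5.1) and (5.4). Put
$$
h_0=\min(1/20,\ c/C),\qquad \epsilon_0=3h_0^2 .
$$
After rescaling we have $r=1$ and $\Lambda=3h^2$ with $0<h\le h_0$. Let $t$ be the solution from Proposition 2.1.

Suppose that $E\not\equiv0$. Then Propositions 4.1, 5.1 and 5.3 give
$$
c\,\mathcal D+\lambda\int_{M'}w\ \le\ Ch\,\mathcal D\ \le\ c\,\mathcal D .
$$
This is impossible, because $\mathcal D$ is finite, $\lambda>0$ and $w\not\equiv0$. Hence $E\equiv0$.

The three terms of $E$ in (3.2) are nonnegative, so $\varkappa(t)=h$ and $A=0$ throughout $M_0$. In particular $t$ is bounded. Since $t$ is proper, $M_0$ is compact and therefore equals $M$. Also $q=0$ and $p=0$, so (3.2) gives $\hat R=0$ and (3.5) gives $\hat H\ge2$. By Theorem C, $(M,\hat g)$ is the Euclidean unit ball.

The range of $t$ is an interval containing $0$ on which $\varkappa=h$, so $a=e^{ht}$ there. As in the proof of Lemma 3.1, the graph of $t$ is thus a spacelike ball in the de Sitter metric
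$$
-dt^2+e^{2ht}|dx|^2 .
$$
Its induced metric is $g$. Its second fundamental form is $k_0$, which equals $k$ because $A=0$. Its boundary is the sphere of symmetry $\{t=0,\ |x|=1\}$, on which $H^2-P^2=4-4h^2$. So equality holds in (1.2). ∎

*Proof of Corollary 1.2.* Suppose that $m\le0$. On a sphere of symmetry in Schwarzschild–de Sitter space-time,
$$
H_+^2-P_+^2=\frac4{r^2}-\frac{4\Lambda}3-\frac{8m}{r^3}.
$$
This is positive and $H_+>0$, so $H_+>|P_+|$. The corner condition then gives $H_-\pm P_-\ge H_+\pm P_+>0$. Therefore
$$
H_-^2-P_-^2\ \ge\ H_+^2-P_+^2\ \ge\ \frac4{r^2}-\frac{4\Lambda}3 ,
$$
and the inside satisfies (1.2). By Theorem 1.1 the inside is a spacelike ball in de Sitter space-time, and both inequalities are equalities. Hence $m=0$. ∎
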